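\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,theorem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\MM}{\mathcal M}\newcommand{\NN}{\mathcal N}\newcommand{\WW}{\mathcal W}
\newcommand{\RR}{\mathcal R}\newcommand{\BB}{\mathcal B}
\newcommand{\ee}{\mathfrak e}\newcommand{\sss}{\mathfrak s}
\newcommand{\kk}{\mathfrak k}\newcommand{\qq}{\mathfrak q}
\newcommand{\la}{\mathsf a}\newcommand{\lb}{\mathsf b}\newcommand{\lc}{\mathsf c}
\newcommand{\ld}{\mathsf d}\newcommand{\lz}{\mathsf z}
\newcommand{\End}{\operatorname{End}}\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Id}{\operatorname{Id}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

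\theoremstyle{change}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{cor}[te]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{de}[te]{Definition}
\newtheorem{notation}[te]{Notation}
\newtheorem{reminder}[te]{Reminder}
\newtheorem{rem}[te]{Remark}

\begin{document}
\begin{center}
{\bf THE ALGEBRA OF PARALLEL ENDOMORPHISMS OF A\\
PSEUDO-RIEMANNIAN MANIFOLD: GLOBAL CLASSIFICATION}\medskip\\
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} The parallel endomorphism fields of a pseudo-Riemannian manifold form an algebra with involution. For simply connected indecomposable manifolds, Boubel showed that its semi-simple part has one of eight types, and realised each type by germs of metrics. We drop simple connectedness and classify the whole algebra. Every finite dimensional real algebra with involution occurs, on a closed and geodesically complete manifold; we also determine which of its ideals can be the annihilator of the curvature. There are ten indecomposable semi-simple types, and Boubel's eight are those of non-flat metrics. If the universal cover is required to be indecomposable, the possible algebras are the indecomposable ones satisfying one polynomial identity. These occur on complete manifolds, and on closed ones when they are defined over $\Q$.\medskip

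\noindent{\bf M.S.C.\@ 2020:} 53C29, 53C50, 16W10, secondary 22E25, 53C30.
\end{quote}

This article determines the algebras of parallel endomorphism fields of connected pseudo-Riemannian manifolds, radical included, and realises them on closed manifolds.\\

\noindent{\bf Motivation.} The parallel endomorphism fields of $(\MM,g)$ form an algebra $\ee$, the commutant of the holonomy group. Boubel \cite{boubel} asked which algebras arise in this way. His main result, \cite[Theorem 1.10]{boubel}, concerns the semi-simple part $\sss$ of $\ee$ when $\MM$ is simply connected and indecomposable: $\sss$ belongs to a list of eight algebras, five of which force a neutral signature, and each one is produced by germs of metrics. On the radical, he treats in \cite{boubel2} the germs admitting one self adjoint nilpotent parallel endomorphism that commutes with $\sss$. Bolsinov and Tsonev \cite{bt} realised the centraliser of a self adjoint operator as a holonomy group. These results are local.

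On a manifold with fundamental group, $\ee$ is the commutant of the {\em full} holonomy group, which is studied in Lorentzian signature in \cite{bll}. Particular structures are known on nilpotent groups and their compact quotients, for instance non-flat hypersymplectic ones \cite{ad,cg}. We know of no earlier general answer to the global question:
\begin{center}
Which algebras $\ee$ occur on connected manifolds, and which on closed ones?
\end{center}
The answer is the same in both cases. Boubel noticed that the self adjoint elements of $\ee$ are central modulo the annihilator $\kk$ of the curvature. We show that this is the only constraint on the pair $(\ee,\kk)$. No rationality assumption is needed, although the closed manifolds are quotients by lattices.\\

\noindent{\bf Contents and structure of the article.} Part 1 states {\bf the main theorem}, Theorem \ref{main}. It lists the pairs $(\ee,\kk)$, the ten types of $\sss$, and the possible values of $p-q$ for the signature $(p,q)$. Theorem \ref{local} is the corresponding classification under Boubel's own hypothesis on the holonomy algebra. The necessary conditions in both theorems are proved there.

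Part 2 builds the closed manifolds of Theorem \ref{main}. A rational nilpotent Lie algebra is given a metric that depends on the real structure constants of the wanted algebra. Part 3 builds the manifolds of Theorem \ref{local}; there the work is to remove every local flat factor.

Some classical ideas enter the constructions. Doubling an affine structure into a neutral metric goes back to Patterson and Walker \cite{pw}. Twisting a simply transitive unipotent group by diagonalisable automorphisms comes from Auslander \cite{auslander}; see also \cite{fg}. Realising an arbitrary algebra as the endomorphism algebra of a diagram of vector spaces is in the spirit of Brenner \cite{brenner}.\\

\noindent{\bf General setting and some general notation.} Manifolds are connected; closed means compact without boundary. We call $(\MM,g)$ {\em indecomposable} if its holonomy group preserves no proper non-zero nondegenerate subspace, and {\em locally indecomposable} if its holonomy algebra preserves none. We write $R(x,y,z,w)=g(R(x,y)z,w)$ and
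$$\kk=\{U\in\ee\,;\ R(x,y)U=0\text{ for all tangent vectors }x,y\}.$$

An {\em algebra with involution} is a non-zero, finite dimensional, unital associative $\R$-algebra $A$ with an involutive anti-automorphism $a\mapsto a^*$. On $\ee$ the involution is $g$-adjunction. Modules are finite dimensional left modules. The dual $X^\vee$ of a module is a module through $(a\xi)(x)=\xi(a^*x)$. A real bilinear form $B$ is {\em balanced} if $B(ax,y)=B(x,a^*y)$. A {\em curvature tensor} on a module is a real $4$-linear form $\rho(x,y,z,w)$ that is skew in $(x,y)$, skew and balanced in $(z,w)$, and satisfies the first Bianchi identity. It then has the pair symmetry $\rho(x,y,z,w)=\rho(z,w,x,y)$.

\section{The algebra $\ee$ and its ideal $\kk$}

\subsection{The constraint imposed by the curvature}

The next lemma is \cite[1.8 and 1.9]{boubel}. We recall the proof, which is pointwise.

\begin{lem}\label{comm}
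Let $\rho$ be a curvature tensor on an $A$-module, and let $a,c\in A$ with $c^*=c$. Then $\rho(cx,y,z,w)=\rho(x,y,cz,w)$, this form is a curvature tensor, and $\rho(x,y,[c,a]z,w)=0$.
\end{lem}

\pf The form $\rho(x,y,cz,w)=\rho(x,y,z,cw)$ is skew in both pairs and satisfies the Bianchi identity. So it has the pair symmetry, which is the first equality. It is therefore balanced in $(z,w)$, which is the last one.\fin

\begin{de}
A pair $(A,J)$ is {\em admissible} if $A$ is an algebra with involution, $J=J^*$ is an ideal, possibly $A$, and the self adjoint elements of $A/J$ are central. The algebra $A$ is {\em indecomposable} if its only self adjoint idempotents are $0$ and $1$.
\end{de}

Thus $(\MM,g)$ is indecomposable if and only if $\ee$ is, and flat if and only if $\kk=\ee$.

\begin{reminder}
Every algebra with involution splits as $A=\sss\oplus\Rad A$, with $\sss$ a self adjoint semi-simple subalgebra \cite{taft}. As the radical contains no non-zero idempotent, $A$ is indecomposable if and only if $\sss\simeq A/\Rad A$ is.
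\end{reminder}

\subsection{The possible forms of $\ee$}

\begin{te}\label{main}
{\bf (i)} The pair $(\ee,\kk)$ of a pseudo-Riemannian manifold is admissible. Conversely, every admissible pair is isomorphic to the pair of a closed, geodesically complete, locally symmetric manifold. In particular, every algebra with involution is the algebra $\ee$ of a closed, complete, flat manifold.\medskip

\noindent{\bf (ii)} If the manifold is indecomposable, $\sss$ has one of the ten types of Table \ref{types}, and the signature $(p,q)$ satisfies the condition given there. For each admissible pair with $A$ indecomposable, the closed manifold in {\bf (i)} may be chosen with any value of $p-q$ allowed by the table.\medskip

\noindent{\bf (iii)} An indecomposable algebra with involution is the algebra $\ee$ of a non-flat manifold if and only if its semi-simple part has one of the first eight types.
\end{te}

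\begin{table}[ht]
\centering
\begin{tabular}{|cccc|}\hline
type&$\sss$&involution&$p-q$\\\hline
{\bf(1)}&$\R$&identity&in $\Z$\\
{\bf(1$^\C$)}&$\C$&identity&$0$\\
{\bf(2)}&$\C$&$a\mapsto\bar a$&in $2\Z$\\
{\bf(2')}, {\bf(2$^\C$)}&$\R\oplus\R$, $\C\oplus\C$&$(a,b)\mapsto(b,a)$&$0$\\
{\bf(3)}&$\HH$&$a\mapsto\bar a$&in $4\Z$\\
{\bf(3')}, {\bf(3$^\C$)}&$\mathrm M_2(\R)$, $\mathrm M_2(\C)$&$a\mapsto(\tr a)\Id-a$&$0$\\\hline
{\bf(4)}&$\HH$&$a\mapsto\mathrm i\,\bar a\,\mathrm i^{-1}$&$0$\\
{\bf(4')}&$\HH\oplus\HH$&$(a,b)\mapsto(\bar b,\bar a)$&$0$\\\hline
\end{tabular}
\caption{\label{types}{\em The ten types.} The first eight, with their labels, are those of \cite{boubel}.}
\end{table}

\begin{te}\label{local}
The pairs $(\ee,\kk)$ of the locally indecomposable manifolds of dimension at least $2$ are exactly the admissible pairs $(A,J)$ with $A$ indecomposable and $J^2=0$. Each of them is realised by a locally indecomposable manifold that is geodesically complete and locally homogeneous. If $A$, its involution and $J$ are defined over $\Q$, this manifold may be chosen closed.
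\end{te}

The smallest $J$ making $(A,J)$ admissible is generated by the $[c,a]$ with $c^*=c$. Hence:

\begin{cor}
An algebra with involution $A$ is the algebra $\ee$ of a locally indecomposable manifold if and only if it is indecomposable and
$$[c,a]\,b\,[c',a']=0\quad\text{for all }a,a',b\in A\text{ and all self adjoint }c,c'\in A.$$
If $A$ is defined over $\Q$, the manifold may be chosen closed and complete. This applies to the eight algebras of \cite{boubel}.
\end{cor}

\begin{rem}
These lists are strictly larger than for simply connected manifolds. On those, $\kk\simeq E_0\otimes E_0$, where $E_0$ is the space of parallel vector fields, and adjunction exchanges the factors. Let $A=\Lambda\R^2$, with self adjoint generators $x,y$. If $\ee\simeq A$, the metric is not flat, so $\dim\kk<4$; and $\kk$ contains the skew adjoint element $[x,y]=2xy$, so $\dim E_0\geqslant2$. This is a contradiction. Yet $A$ occurs on a closed, locally indecomposable manifold.
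\end{rem}

\begin{rem}
We do not know whether the rationality assumption can be removed from the last sentence of Theorem \ref{local}. Our manifolds have large dimension, and we do not determine the least dimension in which a given algebra occurs.
\end{rem}

\noindent{\bf Proof of the theorems, apart from the constructions.} Parallel endomorphisms commute with $R(x,y)$, so $\kk$ is a self adjoint ideal, and $(\ee,\kk)$ is admissible by Lemma \ref{comm}.

The list of indecomposable semi-simple algebras is classical. The involution permutes the simple factors transitively. If there are two, each has only trivial idempotents, so is $\R$, $\C$ or $\HH$. Otherwise $\sss=\End_{\mathbb K}(P)$ with $\mathbb K\in\{\R,\C,\HH\}$, and the involution is adjunction for a nondegenerate symmetric, alternating, Hermitian or skew-Hermitian form on $P$ \cite[\S4]{kmrt}. This form is orthogonally indecomposable. So $P$ is a real or complex symplectic plane, or a line; a line gives the types {\bf(1)}, {\bf(1$^\C$)}, {\bf(2)}, {\bf(3)} and {\bf(4)}. (Type {\bf(4)} should be added to the linear algebra statement \cite[1.13]{boubel}. By {\bf(iii)}, this does not affect the main theorem there.)

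In types {\bf(2)} and {\bf(3)}, $g$ is the real part of a Hermitian form over $\sss$. In all types but {\bf(1)}, {\bf(2)} and {\bf(3)}, some $U\in\sss$ satisfies $U^*U=-1$, so $p=q$. This gives the last column.

None of the ten algebras has a non-trivial self adjoint ideal. So a proper self adjoint ideal of an indecomposable $A$ lies in $\Rad A$. Hence an admissible $J\neq A$ exists if and only if the self adjoint elements of $\sss$ are central, that is, in the first eight types. Thus {\bf(iii)} follows from {\bf(i)}.

Finally, let $\MM$ be locally indecomposable, of dimension at least $2$. As in \cite[1.6]{boubel}, the common kernel $E_0$ of the holonomy algebra is totally isotropic. By the Ambrose--Singer theorem it contains the images of the elements of $\kk$. So $g(U'Ux,y)=g(Ux,U'^*y)=0$ for $U,U'\in\kk$, and $\kk^2=0$.\fin

\section{Closed manifolds realising each admissible pair}

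\subsection{From nilpotent algebras to manifolds}

\begin{de}\label{model}
A {\em model} is a pseudo-Euclidean space $(V,g)$ with a linear map $\nabla:V\to\mathfrak{so}(V,g)$ and an automorphism $\gamma$ of $(g,\nabla)$, such that:
\begin{itemize}
\item[\bf(a)] $[u,v]=\nabla_uv-\nabla_vu$ is a Lie bracket;
\item[\bf(b)] there is a flag $V=V^0\supset\dots\supset V^r=0$ with $\nabla_VV^i+\nabla_{V^i}V\subset V^{i+1}$;
\item[\bf(c)] $\gamma$ is diagonalisable and its eigenvalues are positive algebraic units.
\end{itemize}
Condition {\bf(a)} is the first Bianchi identity for $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$. Let $N$ be the simply connected nilpotent group with Lie algebra $V$, with the left invariant metric $g$. Its Levi-Civita connection is $\nabla$. We denote its pair by $(\tilde\ee,\tilde\kk)$, and view $\tilde\ee$ in $\End V$ by evaluation at the identity. Every endomorphism commuting with $\nabla_V$ belongs to $\tilde\ee$, as a left invariant field.
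\end{de}

\begin{lem}\label{quotient}
In a model, let $\qq$ be a Lie subalgebra with a $\gamma$-stable $\Q$-form $\qq_\Q$. Let $\chi$ be a $\gamma$-invariant linear form on $V$, with $\chi([V,V])=0$ and $\chi(\qq_\Q)=\Q$. Then $N$ covers a complete manifold $\MM$, closed if $\qq=V$, whose algebra $\ee$ consists of the elements of $\tilde\ee$ commuting with $\gamma$ and with $\nabla_\qq$.
\end{lem}

\pf By {\bf(b)}, the solutions of the geodesic equation $\dot v=-\nabla_vv$ are polynomial. So $N$ is complete.

The group $G=N\rtimes\R$, where $s\in\R$ acts as $\gamma^s$, acts isometrically on $N$. The kernel $S$ of its character $\exp(u)\gamma^s\mapsto\chi(u)-s$ is simply transitive. By {\bf(c)}, $\gamma$ preserves a full lattice $\Omega\subset\qq_\Q$, and we may assume $\chi(\Omega)\subset\Z$. By Malcev's theorem \cite[Theorem 2.12]{rag}, $\exp\Omega$ generates a cocompact lattice $\Gamma_0$ of $\exp\qq$. Set $\Gamma=S\cap(\Gamma_0\rtimes\Z)$ and $\MM=\Gamma\backslash N\simeq\Gamma\backslash S$. If $\qq=V$, then $\MM$ is a fibre of the fibration of the compact manifold $(\Gamma_0\rtimes\Z)\backslash G$ over $\R/\Z$, so it is closed.

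In the left trivialisation, a parallel field satisfies $\Phi(\exp u)=e^{-\nabla_u}\Phi(1)e^{\nabla_u}$. So $\exp(u)\gamma^s$ acts on $\tilde\ee$ as conjugation by $e^{\nabla_u}\gamma^s$. If $\Phi$ commutes with $\gamma$ and $\nabla_\qq$, it is therefore fixed by $\Gamma$. Conversely, if $\Gamma$ fixes $\Phi$, then
$$\gamma^{j\chi(u)}\,\Phi\,\gamma^{-j\chi(u)}=e^{-j\nabla_u}\,\Phi\,e^{j\nabla_u}\qquad(u\in\Omega,\ j\in\Z).$$
The left side is a combination of sequences $c^j$ with $c>0$, and the right side is polynomial in $j$. So both are constant, and $\Phi$ commutes with $\nabla_\qq$ and $\gamma$.\fin

\subsection{A representation with few invariants}\label{rigid}

Fix an algebra with involution $A$ and a basis of it containing $1$. Let $\varepsilon:A\to\R$ be the coordinate along $1$.

\begin{notation}
Take an alphabet made of the following disjoint families of letters.
\begin{center}
\begin{tabular}{llll}
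letters&number of families&relation&words\\\hline
$\la_1,\la_2,\la_3$&one&$\la_1+\la_2+\la_3=0$&$\la_1\la_2\la_3,\ \la_2\la_3\la_1,\ \la_3\la_1\la_2$\\
$\lb_1,\lb_2,\lb_3$&$\dim A$&$\lb_1+\lb_2+\lb_3=0$&$\lb_1\lb_3,\ \lb_2\lb_3$\\
$\lc_1,\dots,\lc_4$&chosen later&$\lc_1+\dots+\lc_4=0$&all $\lc_i\lc_j$\\
$\ld_1,\ld_2$&chosen later&$2\ld_1+\ld_2=0$&$\ld_1\ld_1,\ \ld_2$\\
$\lz$&one&none&$\lz\lz$
\end{tabular}
\end{center}
These will provide, in order, the form $\chi$, the product of $A$, the curvature, the signature, and the absence of unwanted endomorphisms. Let $\WW$ be the set of non-empty strings of consecutive letters of the listed words. Let $\Lambda$ be the abelian group generated by the letters, with the listed relations. It is free. A word defines an element of $\Lambda$, the sum of its letters.
\end{notation}

\begin{notation}\label{weights}
Let $K$ be a totally real cubic field and $\theta\neq1$ a totally positive unit of $K$. Write $\E=K\otimes\R=\R e_1\oplus\R e_2\oplus\R e_3$, with idempotents $e_i$ and trace $\tr$, and $\theta=\sum\theta_ie_i$. The numbers $\theta_1,\theta_2$ are multiplicatively independent. Indeed, the Galois group contains a $3$-cycle, so $\theta_1^m=\theta_2^n$ implies $\theta_2^m=\theta_3^n$ and $\theta_3^m=\theta_1^n$. Taking logarithms gives $m^3=n^3$, and then $m=n=0$ as $\theta_1\ne\theta_2$.

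A {\em weight} is an element of $\Lambda\otimes\bigl(\Z^3/\Z(1,1,1)\bigr)$. For $w\in\Lambda$, let $w_{(i)}$ be the product of $w$ with the $i$-th basis vector. Our spaces will be graded by weights. A homomorphism $n:\Lambda\to\Z$ defines a character $w_{(i)}\mapsto\theta_i^{n(w)}$ of the group of weights, hence an operator $\gamma$ on graded spaces. By the independence above, we may and do choose $n$ so that the eigenspaces of $\gamma$ in the model under construction are its weight spaces. On the spaces below, $\gamma$ multiplies each factor $\E$ by a power of $\theta$, so it is rational.
\end{notation}

We use two versions of a nilpotent associative algebra $\NN=\bigoplus_{w\in\WW}\NN_w$. In both, $\NN_w\NN_{w'}\subset\NN_{ww'}$, and this product is zero if $ww'\notin\WW$.
\begin{itemize}
\item[--] {\em Long version}, for Part 2: $\NN_w=\E\otimes A^{\otimes|w|}$ and $(e\otimes x)(e'\otimes y)=ee'\otimes x\otimes y$.
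\item[--] {\em Short version}, for Part 3: $\NN_w=\E\otimes A$ and $(e\otimes x)(e'\otimes y)=\varepsilon(x)\,ee'\otimes y$.
\end{itemize}
The space $e_i\NN_w$ has weight $w_{(i)}$. For $u\in\NN$, let $u_w$ be its component in $\NN_w$. Let $u^w\in\E$ be obtained from $u_w$ by applying $\varepsilon$ to every factor $A$. The maps $u^{\lz\lz}$, $u^{\ld_1\ld_1}$ and
$$\chi(u)=\tr\bigl(u^{\la_1\la_2\la_3}+u^{\la_2\la_3\la_1}+u^{\la_3\la_1\la_2}\bigr)$$
vanish on commutators, and $\chi$ has weight zero.

Let $\NN^0$ be the sum of the $\NN_w$ with $w\neq\lz,\lz\lz$, and $v\mapsto v^0$ the projection onto it. Set
$$X=\NN\oplus X_1\oplus X_2,\qquad X_1=\E\otimes\NN^0,\qquad X_2=\bigoplus_{\ell\neq\lz}\E\otimes\NN_\ell,$$
where $\ell$ runs over the letters. The new factor $e_i$ has weight $2\lz_{(i)}$ in $X_1$ and $\lz_{(i)}$ in $X_2$. For $u\in\NN$, define $T_u\in\End X$ to be $\Id\otimes u$ on $X_1$, zero on $X_2$, and on $\NN$
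$$T_uv=\Bigl(uv,\ \ u^{\lz\lz}\otimes v^0,\ \ \bigl(u^{\lz}\otimes v_\ell+\varsigma(u^\ell\otimes v_{\lz})\bigr)_\ell\Bigr).$$
Here $\varsigma$ exchanges the first two factors of $\E\otimes\E\otimes A$. For $v\in\NN$, the $X_1$-component of $T_uT_{u'}v$ is symmetric in $u,u'$ and its $X_2$-component is zero. So $T$ is a representation of the Lie algebra $\NN$, by strictly triangular operators, compatible with the weights.

It commutes with $\End_\R(A)$ acting on the last tensor factor. In particular $X$ is an $A$-module. The product of $A$ has not been used in defining $T$. We call a tensor {\em invariant} if it has weight zero and is annihilated by the representation.

\begin{lem}\label{few}
In both versions, the invariant endomorphisms of $X$ are the elements of $\End_\R(A)$. The spaces $X$, $X^\vee$, $X\otimes X$ and $X^\vee\otimes X^\vee$ contain no non-zero invariant.
\end{lem}

\pf The spaces $e_i\NN_\ell\simeq A$, for $\ell$ a letter, generate $X$. By the relations, each of them is a whole weight space, of non-zero weight. So $X^\vee$ has no invariant, and an invariant endomorphism is determined by its restrictions $\varphi_{\ell,i}\in\End_\R(A)$ to these spaces. For $\ell\neq\lz$, suitable operators $T_u$ map both $e_j\NN_\ell$ and $e_i\NN_\lz$ onto $e_i\otimes e_j\NN_\ell\subset X_2$ by the identity of $A$. So all the $\varphi_{\ell,i}$ are equal.

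The $\lz$-component of a weight of $X$ is $0$ on $\NN^0$, and $\lz_{(i)}$ or $2\lz_{(i)}$ elsewhere. Hence two weights of $X$ can be opposite only if both occur in $\NN^0$ alone. So the image of an invariant map $\R\to X$ or $X^\vee\to X$ is a subrepresentation contained in $\NN^0$. It is zero, because some $T_u$ with $u\in\NN_{\lz\lz}$ maps $\NN^0$ injectively into $X_1$.

Let $\beta$ be an invariant bilinear form and $v\in\NN_\ell$ with $\ell$ a letter. By the table, a word opposite to $\ell$ in $\Lambda$ has the form $\ell'\ell''$, with $\ell'\ell\notin\WW$. For $u\in\NN_{\ell'}$ and $v'\in\NN_{\ell''}$ we get $\beta(v,uv')=-\beta(T_uv,v')=0$. So $\beta(v,\cdot)=0$ on generators, and $\beta=0$.\fin

\subsection{Connections with commutant $A$}\label{flat}

Set $V=X\oplus W\oplus X^\vee$, where $X\oplus X^\vee$ has its neutral metric and is orthogonal to $W$. For a neutral signature, take $W=0$ and no $\ld$-family.

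If $A$ has type {\bf(1)}, {\bf(2)} or {\bf(3)} and we want $p-q=\pm r\dim\sss$, take $r$ families $\ld$ and $W=(\E\otimes\sss)^r$, of weight zero. Each summand has the balanced form $\pm\tr(\kappa ee')\operatorname{Re}(x^*y)$, where $\kappa\in K$ has signs $(+,+,-)$. Choose the basis of $A$ to consist of the standard basis of $\sss$ and a basis of $\Rad A$. Define $\mu_u:X\to W$, family by family, by $\mu_uv=u^{\ld_1\ld_1}v_{\ld_2}\bmod\Rad A$.

Extend $T_u$ and $\mu_u$ by zero to $V$ and set
$$\nabla^0_u=T_u-T_u^*+\mu_u-\mu_u^*.$$
All products of a term $T,T^*$ with a term $\mu,\mu^*$ vanish. Moreover $(\mu_u-\mu_u^*)(\mu_v-\mu_v^*)=-\mu_u^*\mu_v$ is symmetric in $u,v$, and $\mu$ vanishes on commutators. So $\nabla^0$ is a representation of $\NN$, commuting with $A$.

We let $u\in V$ act through its component in $\NN$, and regard forms on $\NN$, such as $\chi$, as forms on $V$. A bilinear form $B$ is identified with the endomorphism given by $g(Bv,w)=B(v,w)$. If $B$ comes from $\NN$, this endomorphism has values in $\NN^\vee\subset X^\vee$.

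Let $u\mapsto C_u$ be a linear map of weight zero from $\NN$ to the balanced skew forms on $\NN$, and set $\nabla=\nabla^0+C$. The projection $V\to\NN$ sends $\nabla_uv$ to $uv$, its kernel acts trivially, and the $\nabla_u$ are simultaneously strictly triangular. So \ref{model}{\bf(b)} holds. As $C_uC_v=0$, the curvature is
\begin{equation}\label{curv}
R(u,v,w,z)=C_u(vw,z)+C_u(w,vz)-C_v(uw,z)-C_v(w,uz)-C_{uv-vu}(w,z).
\end{equation}
Index the $\lb$-families by the coordinate forms $\lambda$ of $A$, and define $C^\lb$ by
$$C^\lb_u(v,w)=-C^\lb_u(w,v)=\tr(u^{\lb_3}ee')\,\lambda(x^*y)\quad\text{for }v=e\otimes x\in\NN_{\lb_1},\ w=e'\otimes y\in\NN_{\lb_2}.$$
Here and below, components that are not mentioned are zero. As $C^\lb$ involves only one-letter words, it contributes nothing to (\ref{curv}).

\begin{lem}\label{commutant}
In both versions, suppose that $C_u=C^\lb_u$ for $u$ in the spaces $\NN_{\lb_3}$. Then the commutant of $\gamma$ and $\nabla_V$ in $\End V$ is $A$, and adjunction is its involution.
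\end{lem}

\pf The algebra $A$ acts faithfully, commutes with $\gamma$ and $\nabla_V$, and $g$ is balanced. Conversely, let $\Phi$ be in the commutant. The flag $X^\vee\subset W\oplus X^\vee\subset V$ is stable, with quotients $X^\vee$, $W$ and $X$, and the action on $W$ is trivial. By Lemma \ref{few}, there is no non-zero invariant map between two different quotients. So $\Phi$ preserves the flag and is determined by its three diagonal blocks. Those on $X$ and $X^\vee$ are some $\varphi\in\End_\R(A)$ and the transpose of some $\psi\in\End_\R(A)$.

For $u\in\NN_{\lb_3}$, $v\in\NN_{\lb_1}$ and $w\in\NN_{\lb_2}$, we have $\nabla^0_uv=\nabla^0_uw=0$. So $[\Phi,\nabla_u]=0$ gives $C_u(\varphi v,w)=C_u(v,\psi w)$. Using all the $\lambda$, we obtain
$$\varphi(x)^*y=x^*\psi(y)\qquad(x,y\in A).$$
With $a=\varphi(1)$, this gives $\psi(y)=a^*y$ and $\varphi(x)=ax$. So the blocks of $\Phi-a$ on $X$ and $X^\vee$ vanish. Its block on $W$ vanishes too: $W$ is spanned, modulo $X^\vee$, by vectors $\nabla_uv$, and $\nabla_u(\Phi-a)v\in X^\vee$.\fin

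\subsection{Curvature, and the rational structure}

Let $(A,J)$ be admissible and $D=A/J$. For $a\in D$, the element $t(a)=a+a^*$ is central. Hence $t(ab)-t(ba)=[a,b]+[b^*,a^*]=0$.

\begin{lem}\label{basic}
Let $B$ be a balanced skew form on a $D$-module $P$. For elements $x=(x_1,x_2,x_P)$ of $D\oplus D\oplus P$, set
\begin{gather*}
\omega(x,y)=t(x_1y_2^*-y_1x_2^*),\qquad\xi_i(x,y)=x_i^*y_P-y_i^*x_P,\\
\sigma(x,y,z,w)=B(\omega(x,y)z_P,w_P)+B(\xi_1(x,y),\xi_2(z,w)).
\end{gather*}
Then $\rho_B(x,y,z,w)=\sigma(x,y,z,w)+\sigma(z,w,x,y)$ is a curvature tensor. For $a$ in the first summand, $b$ in the second and $p,p'\in P$,
\begin{equation}\label{value}
\rho_B(a,p,b,p')=B(a^*p,b^*p').
\end{equation}
\end{lem}

\pf The maps $\omega$ and $\xi_i$ are skew and balanced, and the values of $\omega$ are central and self adjoint. So $\rho_B$ is skew and balanced in both pairs, and has the pair symmetry. Its Bianchi sum is then alternating, and it is enough to evaluate it on $(a,b,p,p')$. There it equals $B\bigl((t(ab^*)-ab^*-ba^*)p,p'\bigr)=0$.\fin

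For $\lambda\in D^\vee$, let $B_\lambda$ be the form $\lambda(x^*y')-\lambda(x'^*y)$ in the variables $(x,y),(x',y')\in D\oplus D$. Then $\rho_{B_\lambda}$ is a curvature tensor on $D^4$, of degree one in each summand.\medskip

\noindent{\bf End of the proof of Theorem \ref{main}.} Use the long version, with one $\lc$-family for each element $\lambda$ of a basis of $D^\vee$. On $\bigoplus_i\NN_{\lc_i}=\E\otimes A^4$, take the product of the form $\tr(ee'e''e''')$ with the pull-back of $\rho_{B_\lambda}$. Let $\rho$ be the sum of these curvature tensors; it has weight zero. For $u,v,w,z$ in the spaces $\NN_{\lc_i}$, set
$$C^\lc_u(vw,z)=-C^\lc_u(z,vw)=-C^\lc_{uv}(w,z)=\rho(u,v,w,z).$$
This is well defined because $\NN_{\ell\ell'}=\NN_\ell\otimes_\E\NN_{\ell'}$. Take $C=C^\lb+C^\lc$. Then (\ref{curv}) gives $R=6\rho$, so $(V,g,\nabla,\gamma)$ is a model.\medskip

\noindent{\em Claim.} The Lie algebras defined by $\nabla$ and by $\nabla^0$ are isomorphic, by a map that commutes with $\gamma$ and preserves $\chi$.\medskip

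We look for this map as $\Id+k$, with $k$ a bilinear form of weight zero on $\NN$. It carries the bracket of $\nabla^0$ to that of $\nabla$ if and only if
\begin{equation}\label{gauge}
C_u(v,w)-C_v(u,w)+k(u,vw)-k(v,uw)=k(uv-vu,w)\qquad(u,v,w\in\NN).
\end{equation}
This equation is linear, so we solve it family by family.

For a $\lb$-family, set $k(vu,w)=-C^\lb_u(v,w)$ for $u,v,w$ of length one. This is consistent, since $C^\lb_u(v,\cdot)$ factors through the product $vu\in\NN_{\lb_1\lb_3}\oplus\NN_{\lb_2\lb_3}$. Only arguments of length one matter in (\ref{gauge}). For these $k(u,vw)=k(v,uw)=0$, and the equation holds.

For a $\lc$-family, set $k(xy,vw)=\rho(v,y,x,w)$. Only arguments of total length four matter. For $u=xy$, equation (\ref{gauge}) reads
$$-\rho(x,y,v,w)-\rho(v,x,y,w)+\rho(v,y,x,w)=0,$$
which is the Bianchi identity. The case $v=xy$ is symmetric. For $w=xy$, both sides equal $\rho(x,v,u,y)-\rho(x,u,v,y)$. The claim is proved.\medskip

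Now $\nabla^0$, $\gamma$ and $\chi$ are rational for the $\Q$-structure given by $K$ and the chosen basis of the {\em vector space} $A$. So Lemma \ref{quotient} applies with $\qq=V$ and gives a closed, complete manifold, with the wanted value of $p-q$. By Lemma \ref{commutant}, $\ee=A$.

The tensor $\rho$ factors through $D$, so $J\subset\kk$. By (\ref{value}), an element $a$ of $\kk$ satisfies $\lambda(a^*)=0$ for all $\lambda\in D^\vee$, so $\kk=J$. Finally $R$ depends only on the components of length one in $\NN$, which vanish on $\nabla_VV$. So $R$ is parallel.\fin

\section{Locally indecomposable manifolds}

The manifolds of Part 2 have local flat factors. We now fix an admissible pair $(A,J)$, with $A$ indecomposable and $J^2=0$, and build a model in which the kernel of the curvature is totally isotropic. As before $D=A/J$. We choose a basis of $A$ containing $1$ and a basis of $J$, so that $\varepsilon(J)=0$. If the pair is defined over $\Q$, this basis and all later choices are taken rational.

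\subsection{The flat starting point}

Apply \S\ref{rigid} and \S\ref{flat} in the short version, without $\lc$- or $\ld$-families, with $C=C^\lb$. Call the resulting flat model $(V_0,\delta)$, so $V_0=X\oplus X^\vee$. Here $X=X'\otimes A$, where $X'$ is defined like $X$ with $\R$ in place of the factor $A$, and $T$ acts on $X'$. The operator $\delta_u$ depends only on the coefficients $u^w$. From now on, {\em invariant} refers to $\delta$ and to the weights of Notation \ref{weights}.

Let $L_0$ be the sum of $JX$ and of its annihilator in $X^\vee$. Then $L_0^\perp=L_0$ and $\delta_{L_0}=0$. As $J^2=0$, we have $JV_0\subset L_0$. Since $C_u(JX)\subset JX^\vee$, the space $L_0$ is $\delta$-stable. The quotient $Z_0=V_0/L_0$ is a faithful $D$-module. As a representation, it is an extension of copies of $X'$ by copies of $X'^\vee$. So by Lemma \ref{few}:
\begin{equation}\label{noinv}
\text{neither $Z_0$ nor $Z_0^\vee$ contains a non-zero invariant vector.}
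\end{equation}

Let $\qq_0$ be the Lie subalgebra of $V_0$ generated by $X'\otimes1$. It is the sum of $X'\otimes1$ and, for each $\lb$-family, of the two central subspaces $\E\otimes\lambda\subset\NN_{\lb_2}^\vee$ and $\E\otimes(\lambda\circ*)\subset\NN_{\lb_1}^\vee$. Replacing $\E$ by $K$ gives a $\gamma$-stable $\Q$-form of $\qq_0$, whatever $A$ is, on which $\chi$ is rational and non-zero. Also $\delta_{\qq_0}=\delta_{V_0}$.

\subsection{Derived curvature tensors}

A {\em derived curvature tensor} is a $5$-linear form $\tau(v;x,y,z,w)$ which is a curvature tensor in its last four arguments, and whose cyclic sum over $(v,x,y)$ vanishes.

\begin{lem}\label{derive}
Let $\rho$ be a curvature tensor on a $D$-module and $\alpha$ a $D$-linear map from this module to $D$. Then the following is a derived curvature tensor:
\begin{align*}
(\alpha\cdot\rho)(v;x,y,z,w)={}&\rho(t(\alpha(v))x,y,z,w)+\rho(\alpha(x)v,y,z,w)+\rho(x,\alpha(y)v,z,w)\\
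&+\rho(x,y,\alpha(z)v,w)+\rho(x,y,z,\alpha(w)v).
\end{align*}
\end{lem}

\pf Fix $v$. The first term is a curvature tensor by Lemma \ref{comm}. So is the sum of the others, which is the derivative of $\rho$ along the $D$-linear map $x\mapsto\alpha(x)v$. With $h(v,x,y)=\rho(\alpha(v)x,y,z,w)$, the first three terms add up to $h(v,x,y)-h(v,y,x)+h(x,v,y)-h(y,v,x)$, whose cyclic sum is zero. The last two add up to $\rho(x,y,v,\alpha(z)^*w-\alpha(w)^*z)$, whose cyclic sum is zero by the Bianchi identity.\fin

We need one such tensor that is sufficiently nondegenerate. It is assembled from several pieces.

\begin{notation}\label{blocks}
We introduce {\em vertices} $\ell$, each carrying a module $M_\ell\in\{Z_0,Z_0^\vee,D\}$, and sets of five vertices, called {\em blocks}. A vertex carrying $D$ is {\em free}; the module $D$ has weight zero and $\delta$ acts trivially on it.
\begin{itemize}
\item[--] The first block $q_0=\{0,1,2,3,4\}$ carries $(Z_0,Z_0^\vee,D,D,D)$.
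\item[--] Complete each of $\{1,2\}$, $\{1,3\}$, $\{1,4\}$ to a block by three new vertices carrying $(Z_0,D,D)$.
\item[--] Complete each set of two free vertices lying in one of these four blocks to a block, by three new free vertices.
\end{itemize}
An {\em edge} is a set $p$ of two vertices of a block. We attach to it a block $q(p)\supset p$. It is $q_0$ if $0\in p$. It is the block of free vertices containing $p$ if both vertices of $p$ are free. Otherwise it is the block other than $q_0$ containing $p$. In every case $q(p)\smallsetminus p$ contains at least two free vertices, does not contain $0$, and lies in no other block.

Let $\RR_q$ be the space of invariant derived curvature tensors on $\bigoplus_{\ell\in q}M_\ell$ that have degree one in each summand. Let $\BB_p$ be the space of bilinear forms on $\bigoplus_{\ell\in p}M_\ell$ spanned by the $(x,y)\mapsto\tau(x;y,u,v,w)$, where $\tau\in\RR_{q(p)}$ and $u,v,w$ lie in the three other summands, in any order.
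\end{notation}

\begin{lem}\label{closure}
Let $p$ be an edge of a block $q$, let $\tau\in\RR_q$, and let $u,v,w$ lie in the three summands indexed by $q\smallsetminus p$. Then the forms $\tau(x;y,u,v,w)$ and $\tau(u;v,x,y,w)$ in $(x,y)$ belong to $\BB_p$.
\end{lem}

\pf We may assume $q=q(p)$. Indeed, either the two blocks carry the same modules, or $q(p)$ is free and we pull $\tau$ back by the maps $a\mapsto au$, $av$, $aw$. The first form is then in $\BB_p$ by definition. One of $u,v$ belongs to a free vertex, and
$$\tau(u;v,x,y,w)=\tau(v;u,x,y,w)-\tau(x;y,w,u,v).$$
So we may assume that $u$ does. Let $\alpha$ be the projection onto its summand $D$, and $1_\alpha$ the unit of this summand. The curvature tensor $\rho=\tau(u;\cdot)$ is invariant, of degree one in each of the other four summands. So $\alpha\cdot\rho\in\RR_q$, and
$$(\alpha\cdot\rho)(x;y,w,v,1_\alpha)=\rho(y,w,v,x)=\tau(u;v,x,y,w).\eqno\Box$$

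Choose bases $(\tau_{q,i})_i$ of the $\RR_q$ and an integer $m\geqslant\max\dim\RR_q$. Set $F_0=\R$, and $F_\ell=\R^m$ for $\ell\neq0$. Choose tensors $f_{q,i}\in\bigotimes_{\ell\in q}F_\ell^\vee$ such that, for every edge $p$, the map
\begin{equation}\label{onto}
(f_{q(p),i})_i:\ \bigotimes_{\ell\in q(p)\smallsetminus p}F_\ell\longrightarrow\bigoplus_i\ \bigotimes_{\ell\in p}F_\ell^\vee
\end{equation}
is onto. The source has dimension $m^3$ and the target at most $m^3$. So these are finitely many non-empty Zariski open conditions, and they have a rational solution.

For $j=1,2,3$, set $Z_{0,j}=Z_0$, and $Z_{\ell,j}=e_j\otimes F_\ell\otimes M_\ell$ for $\ell\neq0$. Let $Y_1$ be the sum of the latter spaces, and $Z_1=Z_0\oplus Y_1$. Regard $f_{q,i}\otimes\tau_{q,i}$ as a derived curvature tensor on $\bigoplus_{\ell\in q}Z_{\ell,j}$. Let $\tau$ be the sum of these tensors over $q$, $i$ and $j$. It is an invariant derived curvature tensor on $Z_1$. The sum over $j$ is the trace of $\E$, so $\tau$ is rational when $(A,J)$ is.

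\begin{lem}\label{tau}
{\bf (i)} Each form $(x,y)\mapsto\tau(u;v,x,y,w)$ on $Z_1$ is a linear combination of forms $\tau(x;y,u',v',w')$.

\noindent{\bf (ii)} Let $\{\ell,\ell'\}$ be an edge with $\ell$ free. Every balanced form on $Z_{\ell,j}\times Z_{\ell',j}$, extended to $Z_1$ by skew symmetry and by zero, is a linear combination of forms $\tau(u;v,w,\cdot,\cdot)$. In particular these forms have no common kernel.
\end{lem}

\pf If three arguments of $\tau$ belong to the $Z_{\ell,j}$ with $\ell\in q(p)\smallsetminus p$, one to each, only the block $q(p)$ contributes. By (\ref{onto}), linear combinations then isolate any element of $\RR_{q(p)}$, multiplied by any element of $\bigotimes_{\ell\in p}F^\vee_\ell$. So {\bf(i)} follows from Lemma \ref{closure}.

For {\bf(ii)}, it remains to obtain the forms $\lambda(x^*y)$ on $D\times M_{\ell'}$, $\lambda\in M_{\ell'}^\vee$, from $\RR_{q(p)}$. If $\ell'$ is not free, let $\ell''$ be the other non-free vertex of $q(p)$, and $B$ the canonical skew form on $M_{\ell''}\oplus M_{\ell'}$. If $\ell'$ is free, take any third vertex $\ell''$ of $q(p)$, and $B=B_\lambda$. Two free vertices remain. Use one of them and $\ell$ as the two summands $D$ of Lemma \ref{basic}, and let $\alpha$ be the projection onto the last one. Then $\alpha\cdot\rho_B\in\RR_{q(p)}$. By (\ref{value}), $(\alpha\cdot\rho_B)(1_\alpha;1,w,x,y)=2B(w,x^*y)$ for $w\in M_{\ell''}$, which gives the required forms. The last assertion holds because every vertex is joined to a free one.\fin

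\subsection{The model}

Let $Z_2$ be the quotient of $Z_1\otimes Z_1$ by the common kernel of the linear forms $x\otimes y\mapsto\tau(x;y,u,v,w)$. Write $xy$ for the class of $x\otimes y$. The algebra $D$ acts on $Z_2$ through the second factor, and $\delta$ acts by derivations. Make $Z=Z_1\oplus Z_2$ an algebra by setting $Z_2Z=ZZ_2=0$. We have $Z_2=\bigoplus Z_{p,j}$, where $Z_{p,j}$ is spanned by the products of the two spaces $Z_{\ell,j}$ with $\ell\in p$, and $p$ runs over the edges.

Let $\Lambda'$ be generated by the vertices, with the relations that the vertex $0$ and the sum of each block vanish. It is free, as each block brings new vertices. Replace $\Lambda$ by $\Lambda\oplus\Lambda'$ in Notation \ref{weights}, and add $\ell_{(j)}$ to the weights of $Z_{\ell,j}$. We call this component the {\em new weight}. The tensor $\tau$ still has weight zero.

\begin{lem}\label{newweights}
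Among the summands $Z_0$, $Z_{\ell,j}$ $(\ell\ne0)$ and $Z_{p,j}$ of $Z$, two different ones have the same new weight only for $Z_{\ell,j}$ and $Z_{\{0,\ell\},j}$. Opposite new weights occur only for $Z_0$ with itself, and for $Z_{p,j}$ and $Z_{p',j}$ with $p\cup p'=\{1,2,3,4\}$.
\end{lem}

\pf It suffices to show that a relation involving at most four vertices other than $0$ is a multiple of that of $q_0$. The blocks form a tree, in which neighbours share two vertices, and the blocks containing a given vertex form a subtree. Take a combination of at least two blocks. The subtree they span has two leaves, and each leaf has three vertices lying in no other block of this subtree. So at least six vertices appear.\fin

Set
$$Y=Y_1\oplus Z_2,\qquad V=V_0\oplus Y\oplus Y^\vee,\qquad L=L_0\oplus Y^\vee,$$
with the neutral metric on $Y\oplus Y^\vee$. Then $L=L^\perp$ and $V/L=Z$. The algebra $A$ and the operators $\delta_u$ act on $V$; for $u\in V$, $\delta_u$ is defined by the $V_0$-component of $u$. Let $m_u:V\to Z_2\subset V$ be given by $m_uv=uv$, the product of the classes in $Z$. For arguments in $Z_1$, set
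\begin{align*}
C'_{vx}(yz,w)=-C'_{vx}(w,yz)&=3\,\tau(v;x,y,z,w),\\
C'_v(xz,yw)&=\tau(x;v,y,z,w)+\tau(y;v,x,z,w).
\end{align*}
By Lemma \ref{tau}{\bf(i)} and the pair symmetry, these expressions depend only on the indicated products. So each $C'_u$ is a balanced skew form on $Z$, that is, an $A$-linear skew map $V\to L$ vanishing on $L$. Define
$$\nabla'_u=m_u-m_u^*+C'_u,\qquad\nabla_u=\delta_u+\nabla'_u.$$

\begin{lem}\label{ismodel}
$(V,g,\nabla,\gamma)$ is a model commuting with $A$, and it contains $V_0$ as a subalgebra. The kernel of its curvature is $L$. On $Z$, the only non-zero components of $R$ are, up to its symmetries,
\begin{equation}\label{R5}
R(vx,y,z,w)=6\,\tau(v;x,y,z,w)\qquad(v,x,y,z,w\in Z_1).
\end{equation}
\end{lem}

\pf The invariance of $\tau$ gives $[\delta_u,\nabla'_v]=\nabla'_{\delta_uv}$. The values of $\nabla'_u$ lie in $Z_2+L$, on which $u\mapsto\delta_u$ vanishes. As $\delta$ is flat, it follows that $\nabla$ and $\nabla'$ have the same curvature. Since $\nabla'_u\nabla'_v=C'_um_v-m_u^*C'_v$, this curvature is given by (\ref{curv}), for $C'$ and the product of $Z$.

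So a non-zero component has exactly one argument in $Z_2$, and (\ref{R5}) is immediate. Write $[vzw]$ for $\tau(v;z,w,x,y)$, and likewise for permutations. Then $[wzv]-[zwv]=[vzw]$, and
\begin{align*}
R(z,w,vx,y)&=C'_z(vx,wy)-C'_w(vx,zy)-C'_{zw-wz}(vx,y)\\
&=2[vzw]+4\bigl([wzv]-[zwv]\bigr)=6\,\tau(v;x,y,z,w).
\end{align*}
Thus $R$ has the pair symmetry, and the Bianchi identity follows from that of $\tau$. The kernel of $R$ on $Z$ is zero, by the definition of $Z_2$ and Lemma \ref{tau}{\bf(ii)}.

The $\nabla_u$ preserve the chain $V\supset Z_2+L\supset L\supset L\cap Z_2^\perp\supset0$ and act as $\delta_u$ on its quotients. So they are simultaneously strictly triangular. Let $V'$ be the common kernel of the coefficients $u^w$. Then $V/V'$ is a nilpotent associative algebra, and
$$\nabla_{V'}V\subset Z_2+L\subset V',\qquad\nabla_{Z_2+L}V\subset L,\qquad\nabla_L=0.$$
So a refinement of $V\supset V'\supset Z_2+L\supset L\supset0$ satisfies \ref{model}{\bf(b)}. Finally $Z_0Z_0=0$, as $\tau$ has degree at most one in $Z_0$. Hence $\nabla'_uv=0$ for $u,v\in V_0$.\fin

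\subsection{Its parallel endomorphisms}

\begin{lem}\label{induced}
Let $\varphi,\psi\in\End Z$ commute with $\gamma$ and $\nabla_{\qq_0}$, and satisfy
\begin{equation}\label{adj}
R(u,v,\varphi x,y)=R(u,v,x,\psi y)\qquad(u,v,x,y\in Z).
\end{equation}
Then $(\varphi,\psi)=(a,a^*)$ for some $a\in D$.
\end{lem}

\pf The hypothesis is symmetric in $\varphi$ and $\psi$. Both preserve $Z_2$, which is the common kernel of the forms $R(Z_2,Z_1,\cdot,\cdot)$. By Lemma \ref{newweights}, the induced maps on $Z/Z_2=Z_1$ preserve each $Z_{\ell,j}$. Let $\{\ell,\ell'\}$ be an edge with $\ell$ free, and $\alpha:Z_{\ell,j}\to D$ a $D$-linear map. By Lemma \ref{tau}{\bf(ii)}, the induced maps satisfy
$$\alpha(\varphi x)^*y=\alpha(x)^*\psi y\qquad(x\in Z_{\ell,j},\ y\in Z_{\ell',j}).$$
Take $\alpha(x)=1$: then $\psi$ acts on $Z_{\ell',j}$ as an element of $D$, and so does $\varphi$. Write these elements, on each $Z_{\ell,j}$, as $\varphi=a_{\ell,j}$ and $\psi=b_{\ell,j}^*$. The same equation shows that $(a,b)$ becomes $(b,a)$ along every edge with a free vertex. These edges form a connected graph containing a triangle, and its three copies share the vertex $0$. So all the $a_{\ell,j}$ and $b_{\ell,j}$ equal one element $a$.

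Subtract $(a,a^*)$, so that $\varphi$ and $\psi$ have values in $Z_2$. As $R(\cdot,\cdot,Z_2,Z_2)=0$, they vanish on $Z_2$ by (\ref{adj}). So they commute with the $m_u$, hence with the $\delta_u$. By Lemma \ref{newweights}, their only remaining components are maps $Z_{\ell,j}\to Z_{\{0,\ell\},j}$ for $\ell=1,\dots,4$.

Let $x\in Z_{\ell,j}$ with $\ell\in\{2,3,4\}$. In $R(\varphi x,\cdot,\cdot,\cdot)$, fix two arguments at the other free vertices of $q_0$. What remains is an invariant linear form on $Z_{1,j}$, a sum of copies of $Z_0^\vee$. It vanishes by (\ref{noinv}). So $\varphi x=0$, and likewise $\psi x=0$. Now let $x\in Z_{1,j}$. The form $R(\cdot,\cdot,\varphi x,y)$ can be non-zero only for $y$ at the vertices $2,3,4$, where it vanishes by (\ref{adj}). So $\varphi=0$, and likewise $\psi=0$.\fin

\noindent{\bf End of the proof of Theorem \ref{local}.} Apply Lemma \ref{quotient}, with $\qq=V$ if $(A,J)$ is defined over $\Q$, and $\qq=\qq_0$ otherwise. This gives a complete, locally homogeneous manifold $\MM$, closed in the first case, with $A\subset\ee$. Every $\Phi\in\tilde\ee$ commutes with the curvature. So $\Phi$ and $\Phi^*$ preserve $L$, and induce maps $\varphi,\psi$ on $Z$ satisfying (\ref{adj}).\medskip

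\noindent{\em The pair of $\MM$ is $(A,J)$.} Let $\Phi\in\ee$. By Lemma \ref{induced}, after subtracting an element of $A$, both $\Phi$ and $\Phi^*$ have values in $L$. Then $\beta=g(\Phi\,\cdot,\cdot)$ is a form of weight zero on $Z$, annihilated by $\nabla_{\qq_0}$. By Lemma \ref{newweights}, its only components are on $Z_0\times Z_0$ and on the $Z_{p,j}\times Z_{p',j}$ with $p\cup p'=\{1,2,3,4\}$. On these spaces $\nabla_u=\delta_u$ for $u\in\qq_0$.

If $1\in p$, the representation $Z_{p',j}$ is trivial and $Z_{p,j}$ is a quotient of copies of $Z_0^\vee$. So the components between them vanish, by (\ref{noinv}). Hence $\Phi$ is an invariant endomorphism of $V_0$ with values in $L_0$, extended by zero. By Lemma \ref{commutant} it is given on $V_0$ by some $a\in A$. As $aX\subset JX$, we have $a\in J$. So $a$ vanishes on $Y\oplus Y^\vee$ and $\Phi=a$. Thus $\ee=A$, and $\kk=\{a\,;\ aV\subset L\}=J$.\medskip

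\noindent{\em The manifold $\MM$ is locally indecomposable.} Let $P\in\tilde\ee$ be a self adjoint idempotent. By Lemma \ref{comm}, its class in $\tilde\ee/\tilde\kk$ is central. Central idempotents are finite in number, so this class is fixed by the connected group $N\rtimes\R$. As $\tilde\kk V\subset L$, the map induced by $P$ on $Z$ commutes with $\gamma$ and $\nabla_V$. By Lemma \ref{induced} it is a self adjoint idempotent of $D$. Since $J\subset\Rad A$, the algebra $D$ is indecomposable. Replacing $P$ by $\Id-P$ if necessary, we get $PV\subset L$. So $PV$ is both nondegenerate and totally isotropic, and $P=0$.\fin

\end{document}
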